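\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,algorithm}
\usepackage[noend]{algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{contribution}{Contribution}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\title{Existence of $9/5$-EF2X and Nearly Exact EF$k$X\\ Allocations of Chores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how close to envy-free an allocation of indivisible chores can be when disutilities are additive. Allocations that are envy-free up to any chore (EFX) need not exist, and the best known approximation factor is $2$ \cite{GM}. The same factor has been the best known for envy-freeness up to any $k$ chores (EF$k$X), for every constant $k$. We break this barrier for all $k\ge2$, by proving that every instance has a $9/5$-EF2X allocation. We then show that the factor can be brought arbitrarily close to $1$. For every $\eps>0$ there is a constant $k$, independent of the numbers of agents and chores, such that every instance has either a complete $(1+\eps)$-EF$k$X allocation, or a $(1+\eps)$-envy-free allocation of all but $k$ chores.

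Both results come from a new fixed-point theorem. It withdraws agents from a chore market one at a time, in exchange for taking $k$ expensive chores each, and stops when the remaining chores are small. The factor for EFX itself ($k=1$) is not improved here.
\end{abstract}

\section{Introduction}

Dividing unpleasant tasks among people with different preferences is a basic problem in economics and computer science. The natural goal is \emph{envy-freeness} (EF): nobody should find her own bundle costlier than someone else's. With indivisible chores this goal is unattainable. The central question of the area is how little must be conceded in order to attain it in every instance.

The most studied concession is \emph{envy-freeness up to any chore} (EFX), under which envy must vanish when any one chore is deleted from the envious agent's bundle. He and Tao \cite{HT} showed that EFX allocations need not exist for additive disutilities. Two further concessions are therefore natural. One can allow a multiplicative error $\lambda$, and one can allow the deletion of any $k$ chores rather than any one. Together they define $\lambda$-EF$k$X.

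Garg, Murhekar, and Qin \cite{GMQ} proved that $4$-EFX allocations exist, and Garg and Murhekar \cite{GM} improved the factor to $2$. Allowing more deletions has so far not helped. Qin et al.\ \cite{QFLLC} compute $(2+1/k+\eps)$-EF$k$X allocations in polynomial time, but to our knowledge no constant factor below $2$ was known to be achievable in general for any constant $k$. We show that two deletions suffice.

\begin{contribution}
Every instance with additive disutilities has a complete $9/5$-EF2X allocation.
\end{contribution}

Our second result shows that the multiplicative error can be made to vanish, at the price of a number of chores that does not grow with the instance.

\begin{contribution}
For every $\eps>0$ there is a constant $k=k(\eps)$ such that every instance with additive disutilities has either a complete $(1+\eps)$-EF$k$X allocation, or a $(1+\eps)$-envy-free allocation of all but at most $k$ chores.
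\end{contribution}

We prove both results in a stronger form: \emph{each agent either holds at most $k$ chores, or is $\lambda$-envy-free with no chore deleted}. Thus almost all envy can be confined to agents with a bounded number of chores. In this stronger form, the factor $2$ is optimal for $k=1$, and $k$ must grow as $\eps\to0$ (Remark~\ref{rem:lower}).

The framework of \cite{GM} starts from a market allocation in which an agent may hold an expensive chore together with a pile of cheap ones. She gives away the expensive chore and adds her pile to the bundle she likes best. The pile can be as costly as that bundle, which doubles her load. We choose the market so that such piles almost never arise.

\begin{contribution}
We give a general framework that divides the agents into workers, who share the small chores at market prices, and retired agents, who take $k$ expensive chores each. At most one agent is caught between the two roles.
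\end{contribution}

The difficulty is to decide how many agents should retire. When an agent leaves the market, the chores that were cheap only for her become expensive. Prices may then change by arbitrary factors, and so may the set of chores that count as large. We therefore make retirement gradual and treat the number of retired agents as a coordinate of a fixed-point problem (Section~\ref{sec:framework}). The fixed point may catch one agent in the middle of retiring, with a pile of intermediate size. We dispose of this pile by \emph{partial swaps}, in which an agent takes only part of another bundle and leaves the rest to its owner as a new pile (Section~\ref{sec:applications}).

Our results are existential, and the constant $k(\eps)$ is large. They do not improve the factor $2$ for $k=1$.

\subsection{Other Related Work}

\paragraph{Approximate-EFX for Chores.}
The first general guarantee was $O(n^2)$-EFX for $n$ agents \cite{ZW}. A $(3+\eps)$-EFX allocation can now be computed in polynomial time \cite{Mur,QFLLC}, and no factor below $11/10$ is achievable in general \cite{QFLLC}. Exact EFX allocations exist when there are $m\le2n$ chores \cite{KMS}. Qin et al.\ \cite{QFLLC} obtain exact EF$k$X when $m\le2kn$, and the factor $2-1/k$ when $m\le(3k-1)n$. Our results place no restriction on $m$.

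\paragraph{Techniques.}
Our fixed-point argument builds on Mahara's proof that allocations exist that are both Pareto-optimal and envy-free up to one chore \cite{Mah}. From it we take the search over agent weights, the perturbation that makes the graph of ties a forest, and the idea of rounding along that forest. Treating expensive chores separately in a market goes back to the earning-restricted equilibria of \cite{GMQ}. Lemma~\ref{lem:swap} is a variant of the chore swaps of \cite{GMQ,GM}, and packets of $k$ chores are used in \cite{QFLLC}. Lemma~\ref{lem:split} is a standard fact about consensus division; see, e.g., \cite{GHIMS}. The new ingredients are gradual retirement and the two partial-swap procedures.

\paragraph{Results on Goods.}
EF$k$X was introduced for goods by Akrami, Rezvan, and Seddighin \cite{ARS}. Filos-Ratsikas, Kalantzis, and Wang \cite{FKW} study its approximation and obtain, in particular, $3/4$-EF2X allocations. Leaving a few items unallocated is also a well-established relaxation for goods; for instance, EFX is achievable with fewer than $n$ unallocated goods \cite{CKMS}.

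\section{Preliminaries}

\paragraph{Problem Instance.}
There is a set $N=\{1,\dots,n\}$ of agents and a set $M$ of $m$ chores. Agent $i$ has disutility $d_{ij}\ge0$ for chore $j$, and $d_i(S)=\sum_{j\in S}d_{ij}$. Any function on chores is extended additively to sets in the same way. We assume $n\ge2$, as the case $n=1$ is trivial.

\paragraph{Allocation.}
An allocation $X=(X_1,\dots,X_n)$ is a list of disjoint sets of chores. It is \emph{complete} if their union is $M$.

\paragraph{Fairness Notions.}
Let $\lambda\ge1$ and let $k\ge1$ be an integer.
\begin{itemize}
\item Agent $i$ is \emph{$\lambda$-EF} in $X$ if $d_i(X_i)\le\lambda\, d_i(X_l)$ for all $l\in N$. The allocation is $\lambda$-EF if every agent is.
\item $X$ is \emph{$\lambda$-EF$k$X} if $d_i(X_i\setminus S)\le\lambda\, d_i(X_l)$ for all $i,l\in N$ and all $S\subseteq X_i$ with $|S|=\min\{k,|X_i|\}$.
\item $X$ is \emph{$(\lambda,k)$-fair} if every agent is $\lambda$-EF or holds at most $k$ chores.
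\end{itemize}
A $(\lambda,k)$-fair allocation is $\lambda$-EF$k$X. None of these notions changes when an agent's disutilities are multiplied by a positive constant.

\paragraph{Generic Instances.}
Set $d_{0j}=1$ for all $j\in M$. An instance is \emph{generic} if all disutilities are positive and the following holds. For every $L\ge2$, all distinct $i_1,\dots,i_L\in N\cup\{0\}$, and all distinct $j_1,\dots,j_L\in M$,
\begin{equation}\label{eq:generic}
\prod_{t=1}^L d_{i_tj_t}\ne\prod_{t=1}^L d_{i_{t+1}j_t},\qquad\text{where } i_{L+1}=i_1 .
\end{equation}

It suffices to prove Theorems~\ref{thm:ef2x} and~\ref{thm:eps} for generic instances in which $m$ is as large as we like. Indeed, pad a given instance with chores of disutility zero. Condition \eqref{eq:generic} excludes the zero sets of finitely many nonzero polynomials, so the padded instance is a limit of generic ones. Along a subsequence, the allocation provided by the theorem and its set of $\lambda$-EF agents are constant. The weak inequalities defining $\lambda$-EF pass to the limit. Finally, deleting the padding changes no disutility and increases no cardinality.

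\section{A General Framework for Approximate-EF$k$X}\label{sec:framework}

The framework consists of an initial allocation, supplied by a fixed point, and a swap procedure that turns a suitable arrangement of bundles into a fair allocation.

\paragraph{Initial Allocation.}
The following definition describes our starting point.

\begin{definition}[Layout]\label{def:layout}
Let $k\ge2$ be an integer and let $\tau>0$. A \emph{$(k,\tau)$-layout} consists of rescaled disutilities $c_i$ (each a positive multiple of $d_i$), prices $p$ satisfying
\[
0<p_j\le\tau\quad\text{and}\quad p_j\le c_{ij}\qquad\text{for all } i\in N,\ j\in M,
\]
an integer $h$ with $0\le h\le n-1$, and a partition $M=B_1\sqcup\dots\sqcup B_{n-h}\sqcup Z\sqcup H$ such that:
\begin{enumerate}[label=(\roman*)]
\item For each \emph{worker} $i\le n-h$, we have $c_i=p$ on $B_i$ and $p(B_i)\ge1$. Deleting a highest-priced chore from $B_i$ leaves price at most $1$.
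\item If $h=0$, then $Z=\emptyset$. Otherwise the \emph{floater} $a=n-h+1$ has $c_a=p$ on $Z$, and $p(Z)\le1$.
\item Every chore in the \emph{pool} $H$ has price $\tau$, and $kh\le|H|<k(h+1)$.
\end{enumerate}
\end{definition}

Every worker's bundle has price between $1$ and $1+\tau$. The pool contains $k$ chores for each of the $h$ non-workers, with fewer than $k$ to spare. Among the non-workers, only the floater has chores of her own.

\paragraph{Chore Swaps.}
We repair a layout by passing through arrangements of the following kind.

\begin{definition}[Configuration]
A \emph{configuration} has $n$ disjoint \emph{bundles}. Each bundle is either owned by an agent or is an unowned \emph{packet} of at most $k$ chores. No agent owns two bundles. An agent $i$ who owns no bundle is \emph{free} and carries a possibly empty \emph{pile} $S_i$. Piles are disjoint from the bundles and from each other. An owner is $\lambda$-EF if her bundle costs her at most $\lambda$ times any of the $n$ bundles.
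\end{definition}

\begin{lemma}\label{lem:swap}
Let $\lambda>1$. Consider a configuration in which every owner is $\lambda$-EF. Suppose that for every free agent $i$, all bundles but at most one satisfy $c_i(B)\ge c_i(S_i)/(\lambda-1)$. Then the chores in the bundles and piles have an allocation in which every agent is $\lambda$-EF or holds exactly one of the packets.
\end{lemma}

\begin{proof}
Process the initially free agents one at a time. Agent $i$ selects a bundle $B$ that is currently cheapest for her, adds $S_i$ to it, and becomes its owner. Its previous owner, if any, is displaced and is not processed further.

Let $B'$ be any other bundle at that moment. Bundles only grow, so at least one of $B,B'$ costs $i$ at least $c_i(S_i)/(\lambda-1)$. Since $c_i(B')\ge c_i(B)$, the bundle $B'$ does. Hence $c_i(B\cup S_i)\le\lambda\,c_i(B')$. As bundles only grow, every owner remains $\lambda$-EF for as long as she is an owner.

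At the end, the unowned bundles are untouched packets. Their number equals the number of agents without a bundle, and we give one to each.
\end{proof}

\subsection{Existence of the Initial Allocation}

\begin{theorem}\label{thm:layout}
Let $k\ge2$ and $\tau>0$. Every generic instance with $m>(k+1)n$ has one of the following:
\begin{enumerate}[label=(\alph*)]
\item a $(k,\tau)$-layout, or
\item a complete allocation in which every agent $i\ge2$ holds $k$ chores and $d_1(X_1)\le\frac{1+\tau}{k\tau}\,d_1(X_i)$.
\end{enumerate}
\end{theorem}

We first describe a family of markets, then select one by Brouwer's theorem, and finally round it.

\paragraph{The Markets.}
We represent the pool by an additional \emph{node} $0$ with $d_{0j}=1$, and write $V=N\cup\{0\}$. Choose $R$ and then $S$ so large that
\[
e^R>\frac{\max_{i\in V,j}d_{ij}}{\min_{i\in V,j}d_{ij}},\qquad m\,e^{R-S}<1,\qquad e^S\min_{i\in V,j}d_{ij}>1 .
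\]
A market is a point $z=(u,s,r)$ of the box $\Omega=[0,R]^V\times[-S,S]\times[-1,n-\frac32]$. Here $u$ specifies weights, $s$ is a common scale, and $r$ measures the progress of retirement. Define penalties
\[
\rho_0(r)=0,\qquad \rho_i(r)=4R\cdot\min\{\tfrac12,\max\{0,r-(n-i)\}\}\quad(i\in N),
\]
and set
\[
c_{ij}=e^{u_i+s+\rho_i(r)}d_{ij},\qquad p_j=\min_{i\in V}c_{ij},\qquad \beta=e^{u_0+s}.
\]
Thus $p_j\le c_{0j}=\beta$ for every chore $j$.

Join node $i$ to chore $j$ if $c_{ij}=p_j$. This graph is a forest, since a cycle would violate \eqref{eq:generic}. An \emph{assignment} $(X_i)_{i\in V}$ gives every chore to an adjacent node. A chore is \emph{tied} if it has at least two neighbors. Let $E_i$ be the set of chores whose only neighbor is $i$.

If each tree is rooted at a node, then every tied chore has a child node, and these children are distinct non-root nodes. So there are at most $n$ tied chores.

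Call agent $i$ \emph{retired} if $r\ge n-i+\frac12$, that is, if $\rho_i(r)=2R$. Agent $1$ never has a penalty. By the choice of $R$, a retired agent has a strictly larger cost than agent $1$ for every chore, and so has no neighbors.

For $h\in\{0,\dots,n-1\}$, we say that $z$ is in \emph{stage $h$} if $h-1\le r\le h$. Every market is in one stage or in two consecutive stages. In stage $h$, the agents $i\le n-h$ have no penalty, and the agents $i\ge n-h+2$ are retired. A \emph{witness for stage $h$} is an assignment with
\begin{equation}\label{eq:witness}
|X_0|\ge kh\qquad\text{and}\qquad p(X_i)\ge1\ \text{ for all } 1\le i\le n-h .
\end{equation}
We define the following subsets of $\Omega$:
\begin{align*}
F&=\{z:\text{for some } h,\ z\text{ is in stage }h\text{ and has a witness for stage }h\},\\
C_0&=\{z:\text{for some } h,\ z\text{ is in stage }h\text{ and }|E_0|\le kh\},\\
C_i&=\{z:p(E_i)\le1\}\qquad(i\in N).
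\end{align*}
The set $F$ is closed, as it is a finite union of sets defined by weak inequalities between continuous functions. A chore that lies in $E_i$ at $z$ lies in $E_i$ throughout a neighborhood of $z$. Hence $|E_0|$ and $p(E_i)$ are lower semicontinuous, and every $C_i$ is closed too.

\begin{lemma}\label{lem:fixed}
There is a market $z\in F\cap\bigcap_{i\in V}C_i$ for which one of the following holds:
\[
\beta=\tau;\qquad\quad r=-1\ \text{ and }\ \beta\le\tau;\qquad\quad r=n-\tfrac32\ \text{ and }\ \beta\ge\tau .
\]
\end{lemma}

\begin{proof}
Let $f(z)=\dist(z,F)$, $a_i(z)=\dist(z,C_i)$, and $a(z)=\max_{i\in V}a_i(z)$, where the distance to an empty set is taken to be $1$. Consider the continuous self-map of $\Omega$ given by
\[
u_i\mapsto u_i+2a_i-a,\qquad s\mapsto s+f-a,\qquad r\mapsto r+\beta-\tau,
\]
with each coordinate truncated to its interval. By Brouwer's theorem it has a fixed point $z$. At $z$, a coordinate with a positive increment is at its upper end, and a coordinate with a negative increment is at its lower end. This gives the stated alternatives for $r$ and $\beta$. It remains to prove $f=a=0$.

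\emph{The numbers $f$ and $a$ are not both positive.} Suppose they are. Take a stage $h$ of $z$ and any assignment. Since $z\notin F$, some inequality in \eqref{eq:witness} fails, say that of node $l$. Node $l$ has no penalty. Since $E_l\subseteq X_l$, we have $z\in C_l$. Thus $2a_l-a<0$, and $u_l=0$.

Now take $i$ with $a_i=a$. Then $u_i=R$, so $c_{ij}>c_{lj}$ for every chore $j$. Hence $E_i=\emptyset$ and $z\in C_i$, contradicting $a_i>0$.

\emph{The case $a>0=f$ is impossible.} Here $s=-S$, so $p(M)\le m e^{R-S}<1$. But $z\in F$ requires an assignment with $p(X_1)\ge1$.

\emph{The case $f>0=a$ is impossible.} Here $s=S$, so every price exceeds $1$. As $z\in C_i$, we get $E_i=\emptyset$ for all $i\in N$. As $z\in C_0$, we have $|E_0|\le k(n-1)$. All other chores are tied. So $m\le k(n-1)+n$, contrary to our assumption.
\end{proof}

\paragraph{Rounding.}
A witness gives lower bounds on the loads, while the sets $C_i$ give upper bounds on the untied chores. The next lemma combines the two in one assignment.

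\begin{lemma}\label{lem:round}
Let $z\in\bigcap_{i\in V}C_i$ be in stage $h$ and have a witness for that stage. Root every tree of the forest at an arbitrary node. Then there is a witness $X$ for stage $h$ such that:
\begin{enumerate}[label=(\roman*)]
\item for $1\le i\le n-h$, some $j\in X_i$ satisfies $p(X_i\setminus\{j\})\le1$;
\item $|X_0|\le\max\{kh,|E_0|+1\}$, and $|X_0|\le\max\{kh,|E_0|\}$ if node $0$ is a root;
\item if agent $i>n-h$ is a root, then $X_i=E_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with a witness and process the nodes from the roots downward. While the current node holds a tied child chore that it can give up without violating \eqref{eq:witness}, move that chore to one of the chore's children. The assignment remains a witness, and the bundle of a node does not change after the node is processed.

Consider a node $i$ at the end. Suppose first that it holds a tied child chore $j$. Then $j$ is needed for \eqref{eq:witness}. So either $1\le i\le n-h$ and $p(X_i\setminus\{j\})<1$, or $i=0$ and $|X_0|=kh$.

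Otherwise $X_i$ consists of $E_i$ and possibly the parent chore of $i$, which does not exist if $i$ is a root. Together with $p(E_i)\le1$ for $i\in N$, this proves all three claims.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:layout}]
Take $z$ from Lemma~\ref{lem:fixed}, and a stage $h$ of $z$ that has a witness.

Suppose $|E_0|\ge k(h+1)$. Since $z\in C_0$, the market is also in stage $h+1$, and $|E_0|=k(h+1)$. As $E_0\subseteq X_0$, the same assignment is a witness for stage $h+1$. In this case we replace $h$ by $h+1$. We may therefore assume that
\[
|E_0|<k(h+1),\qquad\text{and}\qquad |E_0|\le kh\ \text{ unless } r=h .
\]
We apply Lemma~\ref{lem:round} in one of two ways.
\begin{itemize}
\item Suppose $h=0$, or agent $n-h+1$ is retired. Make node $0$ a root. Then $kh\le|X_0|\le\max\{kh,|E_0|\}<k(h+1)$, and all agents $i>n-h$ receive nothing. Put $Z=\emptyset$.
\item Otherwise $r<h-\frac12$, and so $|E_0|\le kh$. Make agent $n-h+1$ a root. Then $kh\le|X_0|\le kh+1<k(h+1)$. This agent receives $Z=E_{n-h+1}$, of price at most $1$. The agents after her are retired and receive nothing.
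\end{itemize}
Put $B_i=X_i$ for $1\le i\le n-h$ and $H=X_0$. Every chore has price at most $\beta$, and every chore of $H$ has price exactly $\beta$.

If $\beta=\tau$, we have a layout. If $r=-1$ and $\beta\le\tau$, then $h=0$ and $E_0=\emptyset$. So $H=\emptyset$, and again we have a layout.

Finally, let $r=n-\frac32$ and $\beta\ge\tau$. Then $h=n-1$ and agent $2$ is retired, so the first case above applies and $|H|=k(n-1)$. Give $B_1$ to agent $1$, and give $k$ chores of $H$ to each other agent. Agent $1$ has cost at most $1+\beta$, and she finds every other bundle to cost at least $k\beta$. Since $(1+\beta)/(k\beta)\le(1+\tau)/(k\tau)$, we obtain (b).
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Existence of $9/5$-EF2X Allocations}

\begin{theorem}\label{thm:ef2x}
Every instance with additive disutilities has a complete $(9/5,2)$-fair allocation, and hence a complete $9/5$-EF2X allocation.
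\end{theorem}

Apply Theorem~\ref{thm:layout} with $k=2$ and $\tau=5/8$. In case (b), agent $1$ is $13/10$-EF and we are done. So suppose we have a layout.

We build a configuration containing all the chores. The workers own their bundles. The other $h$ agents are free, and only the floater carries a pile, namely $Z$. We split $2h$ chores of $H$ into $h$ packets, each of price $5/4$. If $|H|=2h$, put $q=5/8$.

Otherwise one chore $g\in H$ remains. Let $e$ be a highest-priced chore among all the workers' bundles, and put $q=p_e$. Form the \emph{weak packet} $W=\{g,e\}$, which has price $5/8+q$. The worker who held $e$ becomes free, and the rest of her bundle becomes her pile.

In both cases $q\le5/8$. Every free agent $i$ has $c_i=p$ on $S_i$ and $p(S_i)\le1$. We call the bundles that are owned at this point \emph{pure}. Every chore in a pure bundle has price at most $q$, so a pure bundle has price between $1$ and $1+q$. We call a bundle \emph{strong} if its price is at least $5/4$.

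Algorithm~\ref{alg:partial} replaces pure bundles by strong ones for as long as some free agent finds a pure bundle too cheap. The bundles that it creates are not regarded as pure.

\begin{algorithm}[ht]
\caption{Partial swaps}\label{alg:partial}
\begin{algorithmic}[1]
\While{some free agent $a$ and some pure bundle $B$ satisfy $c_a(B)<\frac54\,p(S_a)$}
\State Let $B$ be the pure bundle that is cheapest for $a$, and let $b$ be its owner
\State $v\gets c_a(B)$, \ $\sigma\gets p(S_a)$
\If{$W$ is one of the packets and $\sigma+c_a(W)\le\frac95v$}
\State Replace $W$ by $S_a\cup W$, owned by $a$\label{line:cover}
\Else
\State List the chores of $B$ in nonincreasing order of price
\State Let $Y$ be the shortest prefix of the list with $\sigma+p(Y)\ge\frac54$
\State Replace $B$ by $S_a\cup Y$, owned by $a$, and make $b$ free with pile $B\setminus Y$\label{line:split}
\EndIf
\EndWhile
\end{algorithmic}
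\end{algorithm}

\begin{lemma}\label{lem:partial}
Algorithm~\ref{alg:partial} terminates and maintains the following invariants.
\begin{enumerate}[label=(\roman*)]
\item Every bundle is pure, strong, or equal to the weak packet $W$.
\item Every free agent $i$ has $c_i=p$ on $S_i$ and $p(S_i)\le1$.
\item Every owner is $9/5$-EF.
\end{enumerate}
\end{lemma}

\begin{proof}
Each iteration removes $W$ or a pure bundle, so the algorithm terminates. Invariants (i) and (ii) hold initially.

The owner of a pure bundle has cost at most $1+q\le13/8$. Pure and strong bundles cost her at least $1$, and $W$ costs her at least $5/8+q$. Since $1+q\le\frac95(\frac58+q)$, she is $9/5$-EF whenever (i) holds.

Consider an iteration. We have $1\le v<\frac54\sigma\le\frac54$, and so $\sigma>4/5$. Every pure or strong bundle costs $a$ at least $v$, now and in all later iterations. It therefore suffices to check, besides (ii), that
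\begin{itemize}
\item the new bundle of $a$ is strong,
\item it costs her at most $\frac95v$, and
\item it costs her at most $\frac95c_a(W)$, if $W$ is still a packet afterwards.
\end{itemize}

In Line~\ref{line:cover}, the new bundle has price greater than $4/5+5/8>5/4$. It costs $a$ at most $\frac95v$, and $W$ ceases to be a packet.

Now consider Line~\ref{line:split}. The prefix $Y$ exists because $\sigma+p(B)>9/5$, and it is nonempty because $\sigma\le1$. The new bundle is strong by construction. Since $Y$ contains a highest-priced chore of $B$, the new pile of $b$ satisfies (ii). Moreover,
\[
c_a(Y)=v-c_a(B\setminus Y)\le v-p(B)+p(Y)\le p(Y)+v-1 .
\]
So the new cost of $a$ is at most $\sigma+p(Y)+v-1$.

If $|Y|=1$, then $\sigma+p(Y)\le13/8$. If $|Y|\ge2$, then the first chore of $Y$, and hence also the last, has price less than $5/4-\sigma<9/20$. By minimality of $Y$, we get $\sigma+p(Y)<5/4+9/20=17/10$. In both cases the cost of $a$ is at most $\frac7{10}+v\le\frac95v$.

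Suppose finally that $W$ is still a packet, and let $w=c_a(W)$. Minimality of $Y$ gives $\sigma+p(Y)<5/4+q$, so the cost of $a$ is less than $v+q+1/4$. We know that $w\ge5/8+q$. Since Line~\ref{line:cover} was not executed, we also know that $w>\frac95v-1$. Therefore
\[
\tfrac95w=\tfrac45w+w>\tfrac45\left(\tfrac95v-1\right)+\tfrac58+q=\tfrac{36}{25}v-\tfrac7{40}+q\ge v+q+\tfrac14 .
\]
The last step holds because $\frac{11}{25}v\ge\frac{11}{25}>\frac{17}{40}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ef2x}]
When Algorithm~\ref{alg:partial} stops, every pure bundle costs each free agent $i$ at least $\frac54c_i(S_i)$. The same is true of every strong bundle, since $c_i(S_i)\le1$. The only possible exception is $W$. Thus Lemma~\ref{lem:swap} applies with $\lambda=9/5$. No chore has been set aside, so the resulting allocation is complete.
\end{proof}

\subsection{Nearly Exact EF$k$X Allocations}

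\begin{theorem}\label{thm:eps}
For every $\eps\in(0,\frac12]$ there is an integer $k=2^{O(\eps^{-4}\log(1/\eps))}$ such that every instance with additive disutilities has one of the following:
\begin{enumerate}[label=(\alph*)]
\item a complete $(1+\eps,k)$-fair allocation, which is in particular $(1+\eps)$-EF$k$X, or
\item a $(1+\eps)$-EF allocation that leaves at most $k$ chores unallocated.
\end{enumerate}
\end{theorem}

We use a layout with a very small $\tau$ and very large packets. The workers are then almost envy-free, and only the floater's pile needs attention.

We remove the pile in a bounded number of rounds. In each round, the floater combines it with part of a bundle that she finds cheap. The remainder of that bundle becomes a smaller pile, carried by its former owner. A former floater may hold a bundle that costs her much more than its price, so later rounds must respect her own disutilities as well as the prices. There are only boundedly many such agents, and the following lemma lets us respect all of them at once.

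\begin{lemma}\label{lem:split}
Let $\mu_1,\dots,\mu_L$ be nonnegative additive functions on a finite set $X$, and let $y\in[0,1]$. There is a partition $X=Y\sqcup Z'\sqcup D$ with $|D|\le L$ such that, for every $\mu\in\{\mu_1,\dots,\mu_L\}$,
\[
y\mu(X)-\mu(D)\le\mu(Z')\le y\mu(X),\qquad (1-y)\mu(X)-\mu(D)\le\mu(Y)\le(1-y)\mu(X).
\]
\end{lemma}

\begin{proof}
The polytope of vectors $x\in[0,1]^X$ with $\sum_jx_j\mu_l(j)=y\mu_l(X)$ for all $l$ contains $(y,\dots,y)$. A vertex of it has at most $L$ fractional coordinates. Let $Y$, $Z'$, and $D$ consist of the coordinates that are $0$, $1$, and fractional, respectively.
\end{proof}

\paragraph{Parameters.}
Set
\[
\delta=\frac{\eps^2}{32},\qquad K=\left\lceil\frac1\delta\right\rceil,\qquad T=\left(\frac2\eps\right)^{K},\qquad
\kappa_t=\frac{\delta}{K+1}\left(\frac{\delta}{T}\right)^{K-t}\quad(0\le t\le K).
\]
Let $Q=\lceil T/\kappa_0\rceil$ and $k=(2K+2)Q$. Then $\log k=O(K^2\log(1/\eps))$, as claimed.

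Apply Theorem~\ref{thm:layout} with packet size $Q$ and $\tau=\kappa_0$. In its case (b), agent $1$ is envy-free and we are done. So suppose we have a $(Q,\kappa_0)$-layout. If $h=0$, the workers' bundles form a $(1+\kappa_0)$-EF allocation that leaves fewer than $Q$ chores unallocated, and we are again done.

Let $h\ge1$. Form $h$ packets of $Q$ pool chores each, and set aside the rest of the pool. Each packet costs every agent at least $Q\kappa_0\ge T$. The workers own their bundles, the floater carries $Z$, and the remaining agents are free with empty piles. The packets do not change during the rounds. We call the other bundles \emph{regular}.

\paragraph{Invariants.}
A \emph{gauge} is a pair $(\mu,\ell)$ consisting of a nonnegative additive function $\mu$ and a level $\ell$. Every owner $i$, and also the floater, has a gauge $(\mu_i,\ell_i)$ with $\mu_i\le c_i$. Initially they all have the gauge $(p,1)$. Let $\mathcal G$ be the set of all gauges introduced so far, including those no longer in use.

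After $t$ rounds, let $a$ be the current floater and $Z$ her pile. We maintain a number $y$ with $0\le y\le1-\eps/2$ such that:
\begin{enumerate}[label=(I\arabic*)]
\item $|\mathcal G|\le t+1$. Every $(\mu,\ell)\in\mathcal G$ satisfies $\frac12\le\ell\le(2/\eps)^t$, and $\mu(j)\le\kappa_t$ for all chores $j$.
\item Every $(\mu,\ell)\in\mathcal G$ satisfies $\mu(B)\ge\ell$ for every regular bundle $B$, and $\mu(Z)\ge y\ell-2\delta$.
\item Every owner $i$ has $\mu_i=c_i$ on her bundle $B_i$, and $c_i(B_i)\le(1+\eps)\ell_i$.
\item The floater has $\mu_a=c_a$ on $Z$, and $c_a(Z)\le(y+\eps-16\delta)\ell_a$.
\end{enumerate}
These hold for $t=0$ with $y=\min\{p(Z),1-\eps/2\}$. For (I4), note that $p(Z)\le1$ and $16\delta=\eps^2/2\le\eps/2$.

\begin{lemma}\label{lem:rounds}
Suppose the invariants hold after $t<K$ rounds, and some bundle costs the floater less than $c_a(Z)/\eps$. Then we can set aside at most $2Q$ further chores and restore the invariants for $t+1$, with a new value $y'$ satisfying $0<y'\le y-12\delta$.
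\end{lemma}

\begin{proof}
By (I1) and (I4),
\[
c_a(Z)/\eps\le2\ell_a/\eps\le(2/\eps)^{t+1}\le T .
\]
So the bundle in the hypothesis is not a packet. Define $\mu'(j)=\min\{c_{aj},\kappa_{t+1}\}$. Let $B$ be a regular bundle minimizing $\mu'$, and let $b$ be its owner. Then $\mu'(B)<c_a(Z)/\eps\le T$.

\emph{Removing the heavy chores.} Set aside the chores $j\in B$ with $c_{aj}>\kappa_{t+1}$, and let $X$ be the rest of $B$. Each such chore contributes $\kappa_{t+1}$ to $\mu'(B)$, so there are at most $T/\kappa_{t+1}$ of them. Since $T\kappa_t/\kappa_{t+1}=\delta$, invariants (I1) and (I2) give
\begin{equation}\label{eq:clean}
\mu(X)\ge\ell-\delta\qquad\text{for all }(\mu,\ell)\in\mathcal G .
\end{equation}
Define
\[
\ell'=c_a(X)=\mu'(X),\qquad y'=\frac{c_a(Z)}{\ell'}-\eps .
\]
Applying \eqref{eq:clean} to $(p,1)$ and to $(\mu_a,\ell_a)$ gives $\ell'\ge1/2$ and $\ell_a\le\ell'+\delta\le(1+2\delta)\ell'$. Also $\ell'\le\mu'(B)<c_a(Z)/\eps$, so $y'>0$ and $\ell'\le(2/\eps)^{t+1}$. By (I4),
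\[
y'\le(y+\eps-16\delta)(1+2\delta)-\eps\le y-12\delta .
\]

\emph{The partial swap.} Apply Lemma~\ref{lem:split} to $X$, with fraction $y'$, to $\mu'$ and the functions in $\mathcal G$. We obtain $X=Y\sqcup Z'\sqcup D$ with $|D|\le t+2\le K+1$. Each of these functions has value at most $(K+1)\kappa_K=\delta$ on $D$.

Set $D$ aside. Replace $B$ by the regular bundle $Y\cup Z$, owned by $a$, and give $a$ the new gauge $(\mu',\ell')$. Agent $b$ keeps her gauge and becomes the floater, with pile $Z'$. The number of chores set aside in this round is at most $T/\kappa_1+(K+1)=\delta/\kappa_0+\delta/\kappa_K\le2Q$.

\emph{Checking the invariants.} Invariant (I1) follows from the bounds on $\ell'$ above. For (I2), first take an old gauge $(\mu,\ell)$. By \eqref{eq:clean} and Lemma~\ref{lem:split},
\[
\mu(Z')\ge y'\ell-2\delta,\qquad \mu(Y)\ge(1-y')\ell-2\delta .
\]
Using $y-y'\ge12\delta$ and $\ell\ge1/2$, we get
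\[
\mu(Y\cup Z)\ge\ell+(y-y')\ell-4\delta\ge\ell .
\]

Now take the new gauge. Every unchanged regular bundle has $\mu'$-value at least $\mu'(B)\ge\ell'$, and $\mu'(Z')\ge y'\ell'-\delta$. On $Z$ we have $c_a=\mu_a\le\kappa_t$, and on $Y$ we have $c_a\le\kappa_{t+1}$. Hence $\mu'=c_a$ on $Y\cup Z$. Since $c_a(Z)=(y'+\eps)\ell'$, Lemma~\ref{lem:split} gives
\[
\ell'\le(1+\eps)\ell'-\delta\le\mu'(Y\cup Z)\le(1+\eps)\ell' .
\]
This completes (I2) and proves (I3) for $a$. The other owners are unaffected.

Finally, $\mu_b=c_b$ on $Z'\subseteq B$, and
\[
c_b(Z')\le y'\mu_b(X)\le y'(1+\eps)\ell_b\le(y'+\eps-16\delta)\ell_b .
\]
The last step uses $\eps y'\le\eps(1-\eps/2)=\eps-16\delta$. This proves (I4).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eps}]
Apply Lemma~\ref{lem:rounds} for as long as possible. The number $y$ starts below $1$, stays nonnegative, and drops by at least $12\delta$ per round. So we stop after fewer than $K$ rounds. At that point, every bundle costs the floater at least $c_a(Z)/\eps$.

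Every owner $i$ is $(1+\eps)$-EF. Indeed, her cost is at most $(1+\eps)\ell_i$ by (I3). Each regular bundle $B$ costs her at least $\mu_i(B)\ge\ell_i$, and each packet costs her at least $T\ge\ell_i$.

Lemma~\ref{lem:swap} with $\lambda=1+\eps$ now gives an allocation in which every agent is $(1+\eps)$-EF or holds a packet of $Q$ chores. At most $(2K+1)Q$ chores have been set aside.

If some agent holds a packet, give her all the chores that were set aside. She then holds at most $k$ chores, and nobody else's envy increases, so (a) holds. Otherwise every agent is $(1+\eps)$-EF, and (b) holds.
\end{proof}

\begin{remark}\label{rem:lower}
With $kn+1$ chores that cost $1$ to everyone, some agent receives at least $k+1$ chores and another receives at most $k$. So a complete $(\lambda,k)$-fair allocation requires $\lambda\ge1+1/k$. The optimal factor for this notion is therefore between $3/2$ and $9/5$ for $k=2$. For $k=1$ it is exactly $2$, the upper bound being implicit in \cite{GM}.

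Similarly, take $n\ge k+2$ agents and $kn+k+1$ such chores. Both alternatives of Theorem~\ref{thm:eps} then fail unless $k\ge1/\eps$. These bounds concern $(\lambda,k)$-fairness, not the weaker notion $\lambda$-EF$k$X.
\end{remark}

\section{Discussion}

We have shown that the factor $2$ for additive chores can be beaten as soon as two chores may be deleted. With a constant number of deletions and a constant number of unallocated chores, the factor can be brought arbitrarily close to $1$. Both results follow from a market in which the number of participants is determined by the fixed point.

The main question left open is whether EFX itself admits a constant factor below $2$. Our approach does not give one. With packets of a single chore, a worker may have cost $1+\tau$ while other bundles cost her $1$ or $\tau$, and $(1+\tau)/\min\{1,\tau\}\ge2$ for every $\tau$.

It would also be interesting to eliminate the unallocated chores from Theorem~\ref{thm:eps}, and to obtain a polynomial dependence of $k$ on $1/\eps$. Lastly, the repair procedures are explicit, but the layout comes from Brouwer's theorem. An efficient construction of layouts would make both results algorithmic.

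\end{document}
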